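# Cutoff for the uniform unicycle walk on all uniformly transient regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser, Levine and Sava-Huss established cutoff for the uniform unicycle walk on complete graphs and asked whether any other graph sequence has cutoff. We prove cutoff on every uniformly transient sequence of regular graphs, with no restriction on the degree and no symmetry assumption, and we give the cutoff time explicitly. The theorem covers tori of dimension at least three, hypercubes and expanders. On complete graphs we also determine the limit profile.

## 1. Introduction

Let $G=(V,E)$ be a connected $d$-regular graph on $n$ vertices without multiple edges. Loops are allowed, and a loop makes a vertex one of its own $d$ neighbours. Let $(X_t)$ be simple random walk on $G$, with transition matrix $P$, uniform stationary law $\pi$ and hitting times $\tau_v$. Put $b=2$ if $G$ is bipartite and $b=1$ otherwise.

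A state of the *uniform unicycle walk* is a pair $(x,\rho)$. Here $\rho$ gives each vertex an arrow to a neighbour, the arrows contain exactly one directed cycle, and the particle $x$ lies on that cycle. In one step, the particle chooses a uniform neighbour $y$, sets $\rho(x)=y$ and moves to $y$. The uniform law is stationary.

Let $D(t)$ be the total variation distance from the uniform law at time $t$, maximised over initial states. If $G$ is bipartite, we condition the uniform law on the side occupied by the particle at time $t$. A sequence of graphs has *cutoff at $t_n$* if, for every $\varepsilon\in(0,1)$,
$$D(\lfloor(1-\varepsilon)t_n\rfloor)\to1,\qquad D(\lceil(1+\varepsilon)t_n\rceil)\to0 .$$

### Previous results

Theorem 1.2 of Kaiser, Levine and Sava-Huss [7] gives cutoff at $n\log n$ on the complete graph with loops, with a window of order $n$. In their Section 5 they ask: *"Are there any graph sequences, other than complete graphs, on which the uniform unicycle walk exhibits a cutoff phenomenon?"* I know of no later cutoff result for this chain.

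The chain is equivalent to the spanning tree chain of Anantharam–Tsoucas [3], Aldous [1] and Broder [5]. Their construction bounds the mixing time from above in terms of the cover time. Scaling limits of the tree chain are studied in [4].

The closest mixing result concerns a different chain. Miller and Peres [11] proved that lamplighter walks have cutoff at half the cover time, assuming local transience, degree $n^{o(1)}$ and a connectivity hypothesis. There the updated lamps are independent coins given the trajectory. Here the updated arrows are determined by the trajectory, so their argument does not apply.

### New results

Define
$$\vartheta(j)=\max_x\sum_{i\ge j}\Big(P^{2i}(x,x)-\frac bn\Big).$$
The summands are nonnegative and nonincreasing in $i$. Call a sequence of regular graphs with $n\to\infty$ *uniformly transient* if
$$\lim_{j\to\infty}\limsup_{n\to\infty}\vartheta(j)=0. \tag{T}$$

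**Theorem 1.** *Assume (T), and let $H_v=\mathbb E_\pi\tau_v$. The uniform unicycle walk has cutoff at the unique solution $t_*$ of*
$$d\sum_{v\in V}e^{-2t_*/H_v}=1 .$$

**Corollary 2.** *Let $\gamma=1-\max\lambda^2$, the maximum being over eigenvalues $\lambda\ne\pm1$ of $P$.*

1. *If (T) holds and $d\to\infty$, there is cutoff at $\frac12n\log(nd)$. This applies to hypercubes and to every sequence with $\gamma d\to\infty$.*
2. *On the tori $(\mathbb Z/L\mathbb Z)^k$ with $k\ge3$ fixed, there is cutoff at $\frac12\Gamma_k\,n\log n$. Here $\Gamma_k$ is the expected number of visits of simple random walk on $\mathbb Z^k$ to its starting point.*
3. *Every sequence with $\inf\gamma>0$ has cutoff. If $d$ is fixed and the girth diverges, the cutoff time is $\frac{d-1}{2(d-2)}\,n\log n$.*

Thus expanders of degree $n^{\alpha+o(1)}$ have cutoff at $\frac{1+\alpha}2n\log n$. The theorem of [7] is the endpoint $\alpha=1$. On the complete graph we prove more.

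**Theorem 3.** *On the complete graph with loops, for every $a\in\mathbb R$,*
$$D(\lfloor n\log n+an\rfloor)\longrightarrow\big\|\mathrm{Poi}(e^{-1}+e^{-a})-\mathrm{Poi}(e^{-1})\big\|_{TV}.$$

Corollary 4.2 of [7] equates $D(t)$ with the tail of the cover time, which would give the strictly larger limit $1-\exp(-e^{-a})$. That identity therefore cannot hold, although the cutoff statement deduced from it is true. We do not use it.

**Method.** We write the law from an arbitrary start as a *signed* reweighting of the stationary chain. The weight is a sum over sets of unvisited vertices. Independent signs extracted from a short final piece of the walk make its terms orthogonal. We bound each term using a Doob transform, whose tree chain has an explicit invariant measure. As in [11], the second moment is restricted to typical trajectories.

## 2. Preliminaries

Assume (T) until Section 7. By passing to subsequences, it suffices to treat two cases:

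- **Case I:** $d\to\infty$.
- **Case II:** $d$ is constant.

Positive constants $c,K$ may change from line to line and may depend on fixed parameters. They never depend on $n$, or on the vertices, sets and trees considered. All estimates are for sufficiently large $n$. Inner products use counting measure.

### The tree chain

For a rooted spanning tree $T$, write $r(T)$ for its root and $T(v)$ for the parent of $v$. Let $\mu$ be the uniform law on rooted spanning trees, and let $\mu_r$ be this law conditioned on root $r$.

Deleting the arrow at the particle gives a Markov chain $T_t$ of trees rooted at $X_t$. A step from $x$ to $y\neq x$ adds the arrow $x\to y$ and deletes the arrow out of $y$. A loop step changes nothing.

Unicycle states are in bijection with pairs consisting of a rooted tree and a neighbour of its root. The state at time $t+1$ corresponds to $(T_t,X_{t+1})$. Hence $D(t+1)$ is exactly the worst-case distance of $T_t$ from $\mu$, with the same parity convention. We work with $T_t$ from now on.

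Let $U_t=V\setminus\{X_0,\dots,X_t\}$. We use three facts.

**(F1)** The tree $T_t$ agrees with $T_0$ on $U_t$. Its other arrows are determined by the path.

**(F2)** If the root moves with any kernel $P'$ supported on $G$, then the measure $w(T)=\prod_{v\ne r(T)}P'(v,T(v))$ is invariant [3]. Indeed, the predecessors of a tree $T$ rooted at $y$ are indexed by the deleted arrow $y\to z$, and each contributes $w(T)P'(y,z)$.

**(F3)** For a uniform spanning tree, $\mathbb P(e\in T)$ is the effective resistance across $e$, and $\mathbb P(F\subseteq T)\le\prod_{e\in F}\mathbb P(e\in T)$ [9, Section 4.2]. In particular, $\operatorname{Var}|T\cap F|\le\mathbb E|T\cap F|$.

### The Green function

Let $g$ equal $(I-P)^{-1}$ on mean-zero functions and $0$ on constants. The standard identities [2, Chapters 2–3] are
$$H_v=n\,g(v,v),\qquad \mathbb E_u\tau_v=H_v-n\,g(u,v),\qquad R_{\rm eff}(u,v)=\frac{g(u,u)+g(v,v)-2g(u,v)}d .$$
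With $g_R=\sum_{0\le i<R}P^i$, we have
$$g(x,y)=g_R(x,y)-R/n+(P^Rg)(x,y). \tag{1}$$

**Lemma 4.** *For each $\eta>0$ there is an odd $R$, independent of $n$ and equal to $1$ in Case I, such that for all $x,y$,*
$$P^R(x,y)\le\eta/R,\qquad |(P^Rg)(x,y)|\le\eta .$$

*Proof.* For $|\lambda|<1$ we have $(1-\lambda)^{-1}\le2(1-\lambda^2)^{-1}$. The spectral theorem and Cauchy–Schwarz therefore give
$$|(P^ig)(x,y)|\le2\vartheta(j)+1/n\qquad(i\ge2j).$$
In Case II take $R=4j+1$ with $j$ large, and use
$$P^R(x,y)\le\max_zP^{4j}(z,z)\le b/n+\vartheta(j)/(j+1).$$
In Case I, all entries of $P^i$ with $i\ge1$ are at most $1/d$. Hence $|(Pg)(x,y)|\le2j/d+2\vartheta(j)+1/n$ for every $j$. ∎

Call such an $R$ an *$\eta$-scale*. Call a set *separated* if its points have mutual distance greater than $2(R-1)$. In both cases, balls of radius $2(R-1)$ have bounded size. In Case I every set is separated.

By (1), $|g(x,y)|\le K$. By the spectral theorem, $g(v,v)\ge\frac12(1-1/n)$. Consequently
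$$H_v\asymp n,\qquad \mathbb E_u\tau_v\le Kn,\qquad t_*\asymp n\log n,\qquad \mu_r(F\subseteq T)\le(K/d)^{|F|}. \tag{2}$$
The rows of $g_R$ sum to $R$. So for each $\eta>0$ there is a constant $\ell$ such that
$$\langle m,gm\rangle\le2\eta\quad\text{if $m$ is the uniform law on a set of at least $\ell$ vertices.} \tag{3}$$

Write $\mathcal E_j(f)=\langle f,(I-P^j)f\rangle$ and
$$\mathcal E(f)=\mathcal E_1(f)=\frac1d\sum_{\{x,y\}\in E}(f(x)-f(y))^2 .$$

*Proof of Corollary 2 from Theorem 1.* Since $P^2(x,x)=1/d$, we have $\vartheta(j)\le(1-\gamma)^{j-1}/(\gamma d)$. This gives (T) under either spectral hypothesis.

On the hypercube, $\vartheta(1)=\mathbb E[\lambda^2/(1-\lambda^2);|\lambda|<1]$, where $\lambda$ is the average of $d$ independent signs. This is at most $4/(3d)+d\,\mathbb P(|\lambda|>1/2)\to0$. On tori, (T) follows from the standard bound $P^{2i}(x,x)-b/n\le Ki^{-k/2}$.

Finally, Lemma 4 and (1) show that $H_v/n$ converges uniformly in $v$. The limit is $1$ when $d\to\infty$, is $\Gamma_k$ on tori, and is the tree value $(d-1)/(d-2)$ for fixed degree and diverging girth. ∎

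## 3. Occupation times and independent signs

We first prove a Laplace transform bound by the usual Perron eigenvalue method, as in [8].

**Lemma 5.** *Let $R$ be an $\eta$-scale, $m=P^R(\cdot,v)$ and $j\in\{1,R\}$. If $0<\delta<1/2$ and $0<\theta\le\delta j/(32\eta)$, then*
$$\mathbb E_\pi\exp\Big(-\theta\sum_{i=0}^{N-1}m(X_{ij})\Big)\le\exp\big(-(1-2\delta)\theta(N-1)/n\big).$$

*Proof.* Let $f$ have mean zero. The quantity $\lambda^{2R}/(1-\lambda^R)$ is at most $\lambda^{R+1}/(R(1-\lambda))$ for $0\le\lambda<1$. For $\lambda<0$ it is at most $\lambda^{2R}$, because $R$ is odd. Cauchy–Schwarz in an eigenbasis gives
$$(P^Rf(x))^2\le\Big(\tfrac1R(P^{R+1}g)(x,x)+P^{2R}(x,x)\Big)\mathcal E_R(f)\le\frac{2\eta}R\,\mathcal E_R(f).$$
Also $\sum_x(f-P^Rf)(x)^2\le2\mathcal E_R(f)$, $m\le\eta/R$ and $\mathcal E_R\le R\,\mathcal E_1$. Hence
$$\|f\|_{L^2(m)}^2\le\frac{8\eta}R\,\mathcal E_R(f)\le\frac{8\eta}j\,\mathcal E_j(f).$$
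Averaging over $v$ gives the same bound in $L^2(\pi)$.

For arbitrary $f$, subtracting the mean now yields
$$\|f\|_{L^2(\pi)}\le\|f\|_{L^2(m)}+2\sqrt{8\eta\,\mathcal E_j(f)/j}.$$
Square this and use $(x+y)^2\le x^2/(1-\delta)+y^2/\delta$ together with the bound on $\theta$:
$$(1-\delta)\frac\theta n\langle f,f\rangle\le\theta\langle f,mf\rangle+\mathcal E_j(f).$$
Since $\theta m\le\delta$, it follows that
$$\langle f,P^jf\rangle\le\big(1-(1-2\delta)\theta/n\big)\langle f,e^{\theta m}f\rangle .$$
By Perron–Frobenius, the symmetric nonnegative matrix $M=e^{-\theta m/2}P^je^{-\theta m/2}$ has norm at most $1-(1-2\delta)\theta/n$. The expectation in the lemma equals $n^{-1}\langle e^{-\theta m/2},M^{N-1}e^{-\theta m/2}\rangle\le\|M\|^{N-1}$. ∎

The next construction is the soft local time coupling of Popov and Teixeira [12].

**Lemma 6.** *Let $s\ge cn\log n$ for some fixed $c>0$. A walk of length $s$ can be realised as a function of its starting point and an independent random element $\omega$, with the following property. There are i.i.d. uniform signs $(\sigma_v)_{v\in V}$, determined by $\omega$, such that from a uniform start the walk visits every $v$ with $\sigma_v=-1$ with probability $1-o(1)$.*

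*Proof.* Let $R$ be an $\eta$-scale. Give each vertex an independent rate-one Poisson process on $(0,\infty)$, and a clock starting at $0$. Define a jump chain $(Y_i)$ as follows. While the chain is at $y$, the clock of $v$ runs at speed $P^R(y,v)$. When a clock reaches a new point of its Poisson process, the chain jumps to that vertex, which may be $y$ itself.

By memorylessness, $(Y_i)$ has kernel $P^R$, and its holding times $e_i$ are i.i.d. mean-one exponentials independent of it. Put $N=\lfloor s/R\rfloor$ and $X_{iR}=Y_i$ for $i\le N$. Fill in the other steps according to their conditional law, using fresh randomness. Let $\omega$ consist of this randomness and the Poisson processes.

Set $\sigma_v=-1$ exactly when the process of $v$ has a point in $(0,\log2]$. Such a vertex is visited if its clock value $\Lambda_v=\sum_{i<N}e_iP^R(Y_i,v)$ exceeds $\log2$. Take $\theta=R/(128\eta)$. Using $1+2x\ge e^x$ on $[0,1]$ and Lemma 5 with $\delta=1/4$, we get
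$$\mathbb P(\Lambda_v\le\log2)\le4^\theta\,\mathbb E\prod_{i<N}\big(1+2\theta P^R(Y_i,v)\big)^{-1}\le4^\theta e^{-\theta(N-1)/(2n)}\le Ke^{-s/(256\eta n)}.$$
For small $\eta$ this is at most $n^{-2}$. A union bound finishes the proof. ∎

## 4. The cost of prescribing arrows

In Case I, call $C\subseteq V$ *admissible* if $G-C$ is connected and $P(x,C)\le d^{-1/2}$ for every $x$. In Case II, call every set admissible.

**Lemma 7.** *Uniformly over rooted trees $T^*$ with root $r$ and admissible sets $C\not\ni r$,*
$$\mu_r\big(T|_C=T^*|_C\big)\ge\big(d\,n^{o(1)}\big)^{-|C|}.$$

*Proof.* **A determinant bound.** Let $\mathcal H$ be a space of mean-zero functions with inner product $\mathcal E$. Traces and determinants of quadratic forms are taken with respect to this inner product. Since $\langle a,f\rangle=\mathcal E(ga,f)$, Bessel's inequality gives
$$\operatorname{tr}\big(f\mapsto\langle a,f\rangle^2\big)\le\langle a,ga\rangle. \tag{4}$$
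Suppose that $\mathcal A,\mathcal B,\mathcal Q$ are nonnegative forms on $\mathcal H$ with
$$\mathcal E=\mathcal A+\mathcal B,\qquad \mathcal A\ge n^{-3}\mathcal E,\qquad \mathcal E\le K_0\mathcal A+\mathcal Q .$$
We claim that
$$\det\mathcal A\ge n^{-6\operatorname{tr}\mathcal Q}\,e^{-2K_0\operatorname{tr}\mathcal B}. \tag{5}$$

To see this, take an orthonormal eigenbasis $f_i$ of $\mathcal A$, with eigenvalues $\beta_i\in[n^{-3},1]$. At most $2\operatorname{tr}\mathcal Q$ indices have $\mathcal Q(f_i)\ge1/2$. For all the others, $\beta_i\ge1/(2K_0)$, so $\log\beta_i\ge1-1/\beta_i\ge-2K_0\mathcal B(f_i)$. Multiplying the eigenvalues gives (5).

Now fix $\eta>0$.

**Case I.** Any spanning tree of $G-C$ rooted at $r$, together with the arrows $T^*|_C$, is a rooted spanning tree of $G$. The probability in the lemma is therefore at least $\kappa(G-C)/\kappa(G)$, where $\kappa$ counts spanning trees.

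Let $\mathcal H$ consist of the mean-zero functions that are harmonic on $C$. Let $\mathcal A$ be the part of $\mathcal E$ coming from edges of $G-C$, and let $\mathcal B$ be the rest. The matrix-tree theorem and the Schur complement formula give
$$\frac{\kappa(G-C)}{\kappa(G)}=\frac{\det\mathcal A}{\det\big(d(I-P)|_{C\times C}\big)}\ge d^{-|C|}\det\mathcal A,$$
where the last step is Hadamard's inequality.

Connectivity and the maximum principle give $d\mathcal A(f)\ge(\max f-\min f)^2/n$. Also $d\mathcal E(f)\le n^2(\max f-\min f)^2$. Thus $\mathcal A\ge n^{-3}\mathcal E$.

Harmonic extension minimises energy. Comparing $f$ with the function obtained by setting it to zero on $C$, we get
$$\mathcal B(f)\le\sum_xP(x,C)f(x)^2\le4d^{-1/2}\mathcal E(f)+2\sum_xP(x,C)(Pf(x))^2 .$$
The first inequality and (4) give $\operatorname{tr}\mathcal B\le K|C|$. For $d\ge64$, the second gives $\mathcal E\le2\mathcal A+\mathcal Q$ with $\mathcal Q(f)=4\sum_xP(x,C)(Pf(x))^2$. By (4) and Lemma 4, $\operatorname{tr}\mathcal Q\le4\eta|C|$. Since $\eta$ is arbitrary, (5) proves the lemma in this case.

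**Case II.** Let $V_0\ni r,V_1,V_2,\dots$ be the components of $G-C$. For $i\ge1$, choose $x_i\in V_i$ of least depth in $T^*$. Then $T^*(x_i)\in C$. Among the edges meeting $C$, keep those of the form $\{v,T^*(v)\}$ with $v\in C\cup\{x_1,x_2,\dots\}$. Let $F$ be the set of the others.

Contract each $V_i$. The kept arrows then form a tree directed towards $V_0$, because least depth decreases strictly along them. So $G-F$ is connected, and each of its spanning trees rooted at $r$ agrees with $T^*$ on $C$. The probability in the lemma is at least
$$\kappa(G-F)/\kappa(G)=\det\mathcal A .$$
Here $\mathcal H$ is the space of all mean-zero functions, and $\mathcal A,\mathcal B$ are the parts of $\mathcal E$ from $E\setminus F$ and $F$. As before, $\mathcal A\ge n^{-3}\mathcal E$.

Let $W$ be the set of endpoints of edges in $F$, so $|W|\le(d+1)|C|$. We have $\mathcal B(f)\le2\sum_{x\in W}f(x)^2$, and hence $\operatorname{tr}\mathcal B\le K|C|$.

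Take $\ell$ from (3). For each $x\in W$, choose a set $S_x\ni x$ of $\ell$ vertices that is connected in $G-F$. Let $m_x$ be the uniform law on $S_x$. Then
$$f(x)^2\le2\langle m_x,f\rangle^2+2\ell\sum_{\{y,z\}\in E\setminus F,\ y,z\in S_x}(f(y)-f(z))^2 .$$
Each edge lies in boundedly many of the sets $S_x$. Therefore $\mathcal E\le K_0\mathcal A+\mathcal Q$, where $K_0$ depends only on $\ell$ and $d$, and $\mathcal Q(f)=4\sum_{x\in W}\langle m_x,f\rangle^2$. By (3) and (4), $\operatorname{tr}\mathcal Q\le8\eta(d+1)|C|$. Since $\eta$ is arbitrary, (5) again proves the lemma. ∎

## 5. The upper bound in Theorem 1

Fix $\varepsilon>0$. Put $t=\lceil(1+\varepsilon)t_*\rceil$ and $s=\lceil\varepsilon t_*\rceil$. We show that the distance at time $n+t+s$ tends to zero. This suffices, because $n=o(t_*)$ and $D$ is nonincreasing.

### Step 1: reduction to a uniform root

We have $n(P^{2n}(x,x)-b/n)\le2\vartheta(\lfloor n/2\rfloor)\to0$. By Cauchy–Schwarz, the law of $X_n$ is within $o(1)$ of the uniform law, on the appropriate side if $G$ is bipartite.

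Every law on rooted trees with uniform root is a mixture of laws of the following form: fix a tree $T^r$ rooted at $r$ for each $r$, and choose $r$ uniformly. It is enough to show that all such laws evolve to within $o(1)$ of $\mu$ in $t+s$ steps, uniformly in the family $(T^r)$. In the bipartite case, choose $T^r$ arbitrarily on the other side. Conditioning on the side at most doubles the distance.

Fix the family $(T^r)$. Let $(T_u)$ be the stationary tree chain. Let $(T^*_u)$ start from $T^{X_0}$ and follow the same path. Write $U=U_t$.

### Step 2: a Doob transform

Choose $\delta>0$ with $(1-5\delta)(1+\varepsilon)\ge1+\varepsilon/2$. Let $R$ be an $\eta$-scale with $\eta\le\delta/2$, and set
$$\Omega_0=\Big\{\sum_{u<t}P^R(X_u,v)\ge(1-3\delta)t/n\ \text{ for all }v\Big\}.$$
Lemma 5 with $j=1$ and $\theta=\delta/(32\eta)$ gives $\mathbb P(\Omega_0^c)\le n\,e^{\theta/n-\theta\delta t/n}$. Fix $\eta$ small enough that this tends to zero.

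Define
$$p_v=\exp\Big(-\frac{(1-\delta)(1-3\delta)\,t}{n\,g_R(v,v)}\Big).$$
By (1) and $g_R(v,v)\ge1$, we have $H_v\ge(1-\delta)n\,g_R(v,v)$. So $p_v\le e^{-(1+\varepsilon/2)t_*/H_v}$. The definition of $t_*$ and (2) give
$$d\sum_vp_v^2\le n^{-c}. \tag{6}$$

For each nonempty $A\subseteq V$, fix a maximal separated subset $A'$. Put $p_{A'}=\prod_{v\in A'}p_v$ and
$$h=1-(1-\delta)\sum_{v\in A'}\frac{g_R(\cdot,v)}{g_R(v,v)} .$$
The summands have disjoint supports, and $g_R(x,v)\le g_R(v,v)$ by the strong Markov property. Hence $\delta\le h\le1$, and the set $B=\{h<1\}$ satisfies $|B|\le K|A|$. Since $(I-P)g_R=I-P^R$, for $x\notin A'$ we have
$$\frac{Ph(x)}{h(x)}\le\exp\Big(-(1-\delta)\sum_{v\in A'}\frac{P^R(x,v)}{g_R(v,v)}\Big).$$

Let $P^h(x,y)=P(x,y)h(y)/Ph(x)$. For every path in $\Omega_0\cap\{A\subseteq U\}$,
$$\prod_{u<t}\frac{P(X_u,X_{u+1})}{P^h(X_u,X_{u+1})}=\frac{h(X_0)}{h(X_t)}\prod_{u<t}\frac{Ph(X_u)}{h(X_u)}\le\frac{p_{A'}}\delta . \tag{7}$$
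In particular, $\mathbb P(\Omega_0,\,A\subseteq U)\le p_{A'}/\delta$.

In Case II put $\Omega_1=\Omega_0$. In Case I put
$$\Omega_1=\Omega_0\cap\{P(x,U)\le d^{-1/2}\text{ for all }x\}.$$
In Case I all the $p_v$ equal one number $p$, and $dp\le\sqrt{dn}\,p\le n^{-c}$ by (6). A union bound over $x$ and over sets of $\lceil\sqrt d\rceil$ neighbours of $x$ gives
$$\mathbb P(\Omega_0\setminus\Omega_1)\le n\,(dp)^{\lceil\sqrt d\rceil}/\delta\to0 .$$

Thus $\mathbb P(\Omega_1)\to1$ in both cases. On $\Omega_1$, every subset of $U$ is admissible. In Case I this holds because $V\setminus U$ is connected and every vertex has a neighbour in it.

### Step 3: an orthogonal expansion

For a tree $T$ with root $r$, define
$$L_C(T)=\frac{\mathbf 1\{T|_C=T^r|_C\}}{\mu_r\{T':T'|_C=T^r|_C\}}\quad\text{if }r\notin C,\qquad L_C(T)=0\quad\text{if }r\in C .$$

Generate the steps from time $t$ to time $t+s$ by Lemma 6, with $\omega$ independent of $(T_u)_{u\le t}$. Let $\Omega_2$ be the event that this part of the walk visits every $v$ with $\sigma_v=-1$. Then $\mathbb P(\Omega_2)\to1$. Write $\sigma_C=\prod_{v\in C}\sigma_v$ and define the signed weight
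$$Z=\sum_{C\subseteq U}L_C(T_0)\,\sigma_C\prod_{v\in U\setminus C}(1-\sigma_v).$$
The coefficients of the $L_C$ sum to $\prod_{v\in U}(\sigma_v+1-\sigma_v)=1$. A nonzero coefficient requires $\sigma=-1$ on $U\setminus C$. On $\Omega_2$, this forces $U_{t+s}\subseteq C$.

Let $\mathcal F$ be generated by $X_0,\dots,X_t$ and $\omega$. Given $\mathcal F$, the tree $T_0$ has law $\mu_{X_0}$. So $\mathbb E[L_C(T_0)\mid\mathcal F]=1$ for $C\subseteq U$. If $U_{t+s}\subseteq C$ and $L_C(T_0)\ne0$, then $T_{t+s}=T^*_{t+s}$ by (F1). Hence, for every test function $0\le\phi\le1$,
$$\mathbb E[Z\,\phi(T_{t+s})\mid\mathcal F]=\phi(T^*_{t+s})\qquad\text{on }\Omega_2. \tag{8}$$

Expanding the products gives
$$Z=1+\sum_{\emptyset\ne A\subseteq U}\sigma_A\,\chi_A(T_0),\qquad \chi_A=\sum_{C\subseteq A}(-1)^{|A\setminus C|}L_C .$$
Put
$$q_A(T_t)=\mathbb E\big[\chi_A(T_0)\,\mathbf 1_{\Omega_1}\mathbf 1_{\{A\subseteq U\}}\,\big|\,T_t\big],\qquad Y=\mathbf 1_{\Omega_2}\,\phi(T_{t+s}).$$
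The variable $Y$ is a function of $T_t$ and $\omega$, and $\omega$ is independent of the past. Therefore
$$\mathbb E[\mathbf 1_{\Omega_1}(Z-1)Y]=\mathbb E\Big[Y\sum_{A\ne\emptyset}\sigma_A\,q_A(T_t)\Big].$$
The $\sigma_A$ are orthonormal and independent of $T_t$. By (8) and Cauchy–Schwarz,
$$\big\|\mathrm{Law}(T^*_{t+s})-\mu\big\|_{TV}\le\mathbb P(\Omega_1^c)+\mathbb P(\Omega_2^c)+\Big(\sum_{A\ne\emptyset}\|q_A\|_{L^2(\mu)}^2\Big)^{1/2}. \tag{9}$$

### Step 4: bounding the coefficients

Fix $A\neq\emptyset$. We may assume that all its subsets are admissible, since otherwise $q_A=0$. With $h$ as in Step 2, let
$$\Psi(T)=\prod_{x\ne r(T)}\frac{h(T(x))}{Ph(x)} .$$
By (F2), the measure $\Psi\mu$ is invariant for the tree chain driven by $P^h$. Write $\mathbb E^h$ for that chain started from $\mu$.

Let $C\subseteq A$, and let $f\ge0$ be a function on rooted trees. By (7), Cauchy–Schwarz and invariance,
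$$
\begin{aligned}
\mathbb E[L_C(T_0)f(T_t);\,\Omega_1,\,A\subseteq U]
&\le\frac{p_{A'}}\delta\,\mathbb E^h[L_C(T_0)f(T_t)]\\
&\le\frac{p_{A'}}\delta\,\mu(L_C^2/\Psi)^{1/2}\;\mathbb E^h[\Psi(T_0)f(T_t)^2]^{1/2}\\
&=\frac{p_{A'}}\delta\,\mu(L_C^2/\Psi)^{1/2}\,\mu(\Psi f^2)^{1/2}.
\end{aligned}\tag{10}
$$

Jensen's inequality gives $Ph(x)\ge\delta^{P(x,B)}$, and $\sum_xP(x,B)=|B|$. Let $E_B$ be the set of at most $d|B|$ edges meeting $B$. Then
$$\delta^{|T\cap E_B|}\le\Psi(T)\le\delta^{-|B|}\le K^{|A|}.$$

Given the root $r$, the condition $L_C(T)\ne0$ forces $T$ to contain a specified set $F$ of $|C|$ edges. Moreover,
$$\delta^{-|T\cap E_B|}\le\delta^{-|C|}\prod_{e\in E_B\setminus F}\big(1+\delta^{-1}\mathbf 1_{\{e\in T\}}\big).$$
Expand this product and apply (2). Bounding $L_C$ by Lemma 7, we get
$$\mu(L_C^2/\Psi)\le\big(dn^{o(1)}\big)^{2|C|}\Big(\frac K{\delta d}\Big)^{|C|}\Big(1+\frac K{\delta d}\Big)^{d|B|}\le\big(dn^{o(1)}\big)^{|A|}.$$
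Insert these bounds in (10), use $L^2$ duality, and sum over the $2^{|A|}$ sets $C$. Uniformly in $A$,
$$\|q_A\|^2_{L^2(\mu)}\le\big(dn^{o(1)}\big)^{|A|}\,p_{A'}^2 .$$

In Case I, $A'=A$. In Case II, $A$ lies within distance $2(R-1)$ of $A'$. So $|A|\le K|A'|$, at most $K^{|A'|}$ sets share the same $A'$, and $d$ is constant. In both cases (6) gives
$$\sum_{A\ne\emptyset}\|q_A\|^2_{L^2(\mu)}\le\prod_v\big(1+dn^{o(1)}p_v^2\big)-1\longrightarrow0 .$$
By (9), the upper bound is proved. ∎

## 6. The lower bound in Theorem 1

We first show that many vertices remain unvisited, using the random ordering of Matthews [10].

**Lemma 8.** *Fix $\alpha>0$, and let $t=O(n\log n)$ and $H\asymp n$. Suppose that $H_v\ge H$ on $J\subseteq V$ and that $|J|e^{-t/H}\ge n^\alpha$. Then, with probability $1-o(1)$ uniformly in $J$ and the starting point,*
$$|J\cap U_t|\ge n^{-\alpha}|J|e^{-t/H}.$$

*Proof.* Take an $\eta$-scale and a separated set $J'\subseteq J$ with $|J'|\ge|J|/K$. For distinct $u,v\in J'$, (1) gives $g(u,v)\le\eta$, so $\mathbb E_u\tau_v\ge H-\eta n$. The Markov property gives $\mathbb E_u\tau_v^2\le2\max_x(\mathbb E_x\tau_v)^2=O(n^2)$. With $z=\eta/n$, it follows that
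$$\mathbb E_ue^{-z\tau_v}\le1-a,\qquad a=zH(1-O(\eta)),$$
where the implied constant does not depend on $\eta$.

Consider a group of $k=\lceil n^{\alpha/2}e^{t/H}\rceil$ points of $J'$, in uniformly random order. Let $S_j$ be the time needed to visit the first $j$ of them, and put $M_j=\mathbb Ee^{-zS_j}$.

For $j\ge2$, condition on the walk and on the unordered set of the first $j$ points. These determine $S_j$, and the event $B_j=\{S_j>S_{j-1}\}$ has conditional probability $1/j$. Together with the strong Markov property, this gives
$$\frac{M_j}j=\mathbb E[e^{-zS_j};B_j]\le(1-a)\,\mathbb E[e^{-zS_{j-1}};B_j],\qquad \mathbb E[e^{-zS_{j-1}};B_j^c]=\Big(1-\frac1j\Big)M_j .$$
Hence $M_{j-1}\ge(1+a/j)M_j$, and so $M_k\le Kk^{-a}$. For small fixed $\eta$,
$$\mathbb P(S_k\le t)\le Ke^{zt}k^{-a}\le Kn^{-zH\alpha/4}\to0 .$$

The set $J'$ contains at least $2n^{-\alpha}|J|e^{-t/H}$ disjoint groups. By Markov's inequality, with probability $1-o(1)$ at least half of them meet $U_t$. ∎

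Fix $\varepsilon\in(0,1)$ and put $t=\lfloor(1-\varepsilon)t_*\rfloor$. By (2), there is a constant $\beta>0$ with
$$d\sum_ve^{-2t/H_v}\ge n^{2\beta}. \tag{11}$$
Let $(T_u)$ be the stationary tree chain. The next lemma supplies a slow initial tree and a test statistic.

**Lemma 9.** *There are numbers $N\ge d$ and $H\asymp n$, and a random pair $(T^*,M)$ independent of $(T_u)$, where $T^*$ is a spanning tree and $M\subseteq E\setminus T^*$, such that:*

1. *$dNe^{-2t/H}\ge n^\beta$.*
2. *$\operatorname{Var}_\mu|T\cap M|\le KN/d$ for every value of $M$.*
3. *With probability $1-o(1)$, the set $J=\{v\ne X_0:H_v\ge H,\ \{v,T_0(v)\}\in M\}$ has at least $cN$ elements.*

*Proof.* **Case I.** Take $N=n$, $H=\min_vH_v$, any spanning tree $T^*$, and $M=E\setminus T^*$. Since $H_v\sim n$ uniformly, (11) gives part 1. By (2) and (F3), the variable $|T\cap T^*|=n-1-|T\cap M|$ has mean and variance at most $Kn/d=o(n)$. This gives parts 2 and 3.

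**Case II.** Order the vertices by decreasing $H_v$. By (11) and $\sum_{j\le n}1/j\le1+\log n$, there is an $N$ such that the $N$th largest value $H'$ satisfies
$$dNe^{-2t/H'}\ge n^{2\beta}/(1+\log n).$$
In particular $N\to\infty$. Let $I$ be the set of the first $N$ vertices.

We need an isoperimetric bound. Take $\ell$ from (3) with $\eta=1/64$. Suppose $\ell\le|W|\le n/2$, and let $m$ be uniform on $W$. Apply $\langle m,f\rangle^2\le\langle m,gm\rangle\,\mathcal E(f)$ to $f=\mathbf 1_W-|W|/n$. This gives
$$|\partial W|\ge8d, \tag{12}$$
where $\partial W$ is the edge boundary. In particular, $G$ is not a path or a cycle, so $d\ge3$.

Next we move the points of $I$ off bridges. Suppose $v\in I$ is an endpoint of a bridge. By (12), the smaller side $W$ of the bridge has fewer than $\ell$ vertices. Replace $v$ by a vertex $u\in W$ farthest from the bridge. This $u$ is not a cut vertex and has at least two neighbours other than itself, so it lies on no bridge. Every path to $u$ from outside $W$ visits $v$. By (2), $H_u\ge H_v-K\ell$.

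Put $H=H'-K\ell$, so that part 1 holds. Points have moved only a bounded distance. After thinning, we obtain a set $I'$ with $cN\le|I'|\le N$ whose points lie on no bridge, satisfy $H_u\ge H$, and have mutual distance greater than $\ell+2$.

For each $u\in I'$, independently choose a uniform non-loop edge $e_u$ at $u$. Let $M_0=\{e_u:u\in I'\}$. If $G-M_0$ is disconnected, each component has at least two boundary edges, because $M_0$ contains no bridge. These edges are far apart, so each component has at least $\ell$ vertices. At most one component has more than $n/2$ vertices. By (12), the number of components is at most $1+|I'|/(4d)$.

We can therefore choose a spanning tree $T^*$ using at most $|I'|/(4d)$ edges of $M_0$. Put $M=M_0\setminus T^*$. Part 2 follows from (F3) and $|M|\le N$.

Given $T_0$, the events $e_u=\{u,T_0(u)\}$ for $u\in I'\setminus\{X_0\}$ are independent, and each has probability at least $1/d$. With probability $1-o(1)$, at least $|I'|/(2d)$ of them occur. In that case $|J|\ge|I'|/(4d)$, which proves part 3. ∎

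Root $T^*$ at $X_0$, and let $(T^*_u)$ start from it and follow the same path as $(T_u)$. By (F1) and $T^*\cap M=\emptyset$,
$$|T_t\cap M|-|T^*_t\cap M|=\#\{v\in U_t:\{v,T_0(v)\}\in M\}\ge|J\cap U_t| .$$
By parts 1 and 3 of Lemma 9, with probability $1-o(1)$ we have $|J|e^{-t/H}\ge cn^{\beta/2}\sqrt{N/d}$. Apply Lemma 8 with $\alpha=\beta/4$, conditionally on $T_0$ and $M$. With probability $1-o(1)$,
$$|J\cap U_t|\ge cn^{\beta/4}\sqrt{N/d}.$$

Consider the set of trees
$$\mathcal S_M=\Big\{T:|T\cap M|\le\mathbb E_\mu|T\cap M|-n^{\beta/8}\sqrt{N/d}\Big\}.$$
Part 2 and Chebyshev's inequality give $\mu(\mathcal S_M)=o(1)$, uniformly in $M$. This remains true after conditioning on the side of the root. Chebyshev's inequality applied to $T_t\sim\mu$, combined with the bounds above, gives $\mathbb P(T^*_t\in\mathcal S_M)\to1$.

By averaging, the last limit also holds for some deterministic choice of $(T^*,M,X_0)$. Hence $D(t+1)\to1$, and Theorem 1 is proved. ∎

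## 7. The profile on the complete graph

We prove Theorem 3. Let $t=n\log n+an+O(1)$ and $\lambda=e^{-a}$. Start the tree chain from any tree $T^*$, with root $o$. All estimates are uniform in $T^*$.

The positions $X_1,\dots,X_t$ are i.i.d. and uniform. Let $U$ be the set of vertices they miss. By the coupon collector theorem [6], $|U|$ converges in law to $\mathrm{Poi}(\lambda)$. Given its size, $U$ is uniform.

Fix $k\ge0$. Call a $k$-set $A$ *good* if $o\notin A$ and $T^*(A)\cap A=\emptyset$. A fraction $1-o(1)$ of the $k$-sets are good.

**The tree on the visited set.** Condition on $U=A$ with $A$ good, and put $m=n-k$. On $A$, the tree $T_t$ agrees with $T^*$. On $V\setminus A$, it is the first-entrance tree of the sequence $X_t,X_{t-1},\dots,X_1$. That is, each vertex other than $X_t$ points to the term preceding its first appearance.

This sequence has the law of the first $t$ terms of an infinite i.i.d. uniform sequence in $V\setminus A$, conditioned on its cover time $\tau$ being at most $t$. Without the conditioning, the first-entrance tree $\mathcal T$ is a uniform rooted tree, by the Aldous–Broder theorem [1, 5]. We claim that the conditioning changes its law by $o(1)$.

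Let $v_1,\dots,v_m$ be the vertices in order of first appearance. The number of repeated terms between $v_j$ and $v_{j+1}$ can be written as $I_jW_j$. Here $I_j$ is Bernoulli with mean $j/m$, the variable $W_j$ is geometric on $\{1,2,\dots\}$ with success probability $1-j/m$, and all these variables are independent.

The parent of $v_{j+1}$ is $v_j$ if $I_j=0$. Otherwise it is an independent uniform element of $\{v_1,\dots,v_j\}$. So $\mathcal T$ is independent of $\tau'=1+\sum_{j<m}W_j$. The difference
$$\tau-\tau'=\sum_{j=1}^{m-1}\big(1-(1-I_j)W_j\big)$$
has mean zero and variance at most $\sum_j2/(1-j/m)=O(n\log n)$.

The variable $(\tau-n\log n)/n$ has a continuous Gumbel limit. Hence $\{\tau\le t\}$ and $\{\tau'\le t\}$ differ by an event of probability $o(1)$. Both have probability tending to $e^{-\lambda}>0$, which proves the claim.

**The likelihood ratio.** Let $\nu_k$ be the following law: choose a uniform good $k$-set $A$, choose a uniform rooted tree on $V\setminus A$, and add the arrows $T^*|_A$. We have shown that, given $|U|=k$, the law of $T_t$ is within $o(1)$ of $\nu_k$.

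Let $N(T)$ count the vertices $v\notin\{o,r(T)\}$ that have no child in $T$ and satisfy $T(v)=T^*(v)$. The good $k$-sets that can produce $T$ are exactly the $k$-subsets of these vertices. By Cayley's formula, uniformly in $T$,
$$\frac{\nu_k(T)}{\mu(T)}=(1+o(1))\,\frac{\binom Nk}{\binom nk}\,\frac{n^{n-1}}{(n-k)^{n-k-1}}=(1+o(1))\,e^k\,N(N-1)\cdots(N-k+1).$$

Integrating against $\mu$ shows that the $k$th factorial moment of $N$ tends to $e^{-k}$. Thus $N$ converges in law to $\mathrm{Poi}(e^{-1})$ under $\mu$. The same formula then shows that $N$ converges in law to $k+\mathrm{Poi}(e^{-1})$ under $\nu_k$. Mixing over $k$, we find that $N(T_t)$ converges in law to $\mathrm{Poi}(e^{-1}+\lambda)$.

Finally, since $|U|$ is tight, the law of $T_t$ is within $o(1)$ of a mixture of the $\nu_k$. The density of that mixture with respect to $\mu$ is a function of $N$. Its total variation distance from $\mu$ therefore equals the distance between the two laws of $N$, which converges to
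$$\big\|\mathrm{Poi}(e^{-1}+\lambda)-\mathrm{Poi}(e^{-1})\big\|_{TV}.\qquad∎$$

## References

1. D. Aldous, The random walk construction of uniform spanning trees and uniform labelled trees, *SIAM J. Discrete Math.* 3 (1990), 450–465.
2. D. Aldous and J. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph, 2002.
3. V. Anantharam and P. Tsoucas, A proof of the Markov chain tree theorem, *Statist. Probab. Lett.* 8 (1989).
4. O. Angtuncio Hernández, G. Berzunza Ojeda and A. Winter, Scaling limit of the Aldous–Broder chain on regular graphs: the transient regime, arXiv:2502.06680.
5. A. Broder, Generating random spanning trees, *Proc. 30th FOCS* (1989), 442–447.
6. P. Erdős and A. Rényi, On a classical problem of probability theory, *Magyar Tud. Akad. Mat. Kutató Int. Közl.* 6 (1961).
7. R. Kaiser, L. Levine and E. Sava-Huss, Locally Markov walks on finite graphs, arXiv:2412.13766.
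8. P. Lezaud, Chernoff-type bound for finite Markov chains, *Ann. Appl. Probab.* 8 (1998).
9. R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
10. P. Matthews, Covering problems for Markov chains, *Ann. Probab.* 16 (1988).
11. J. Miller and Y. Peres, Uniformity of the uncovered set of random walk and cutoff for lamplighter chains, *Ann. Probab.* 40 (2012), 535–577.
12. S. Popov and A. Teixeira, Soft local times and decoupling of random interlacements, *J. Eur. Math. Soc.* 17 (2015).
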